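# Only mirror wells resonate: ground-state selection for mean-field quantum spins via reduction modulo primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the spin-½ mean-field model in a transverse field with an arbitrary polynomial interaction. We prove that two nondegenerate wells have the same $1/N$ expansion of the ground-state energy only if the spin flip is a symmetry and exchanges them. This solves the selection problem of Ioffe and Levit for spin ½, apart from one explicit configuration involving a degenerate well: the logarithmic profile of the ground state converges, and it selects one well or one mirror pair. For nondegenerate wells, the spectral gap is at least an inverse power of $N$ unless a mirror pair is selected. Convergence can fail for $C^\infty$ interactions. The proof is arithmetic. Modulo a prime, the perturbation series becomes an algebraic function of $N$, which can be followed from $N=\infty$ to $N=0$.

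## 1. Introduction

Let $F$ be a real polynomial of degree $D$, let $\lambda>0$, and let
$$\mathcal H_N=-NF\Big(\frac1N\sum_{i=1}^N\sigma_i^z\Big)-\lambda\sum_{i=1}^N\sigma_i^x .$$
Put $h=2/N$. The normalized ground state is permutation symmetric. It has positive amplitudes $v_N(x)$ on the symmetric unit vectors of magnetization $x\in\Lambda=\{-1,-1+h,\dots,1\}$. Let $\psi_N=-N^{-1}\log v_N$, interpolated linearly. On $[-1,1]$ define
$$f=\frac{2F}{\lambda},\qquad \alpha=\sqrt{1-x^2},\qquad E_0=\max(f+2\alpha),$$
$$V=E_0-f-2\alpha,\qquad \vartheta=\tfrac12\operatorname{arccosh}\Big(1+\frac V{2\alpha}\Big).$$

The *wells* are the zeros of $V$. They are finite in number and lie in $(-1,1)$. At a well $a$ we have $V=\kappa(x-a)^{2m}+\cdots$ with $\kappa>0$, and $a$ is *nondegenerate* if $m=1$. Two distinct wells $a,b$ form a *mirror pair* if $F$ is even and $b=-a$.

Each nondegenerate well has a formal perturbation series for its ground-state energy, constructed in Section 2:
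$$-\frac{\lambda}{h}E^a(h),\qquad E^a(h)=E_0+\sum_{j\ge1}E_j^ah^j,\qquad E_1^a=\frac1{\alpha(a)}-\sqrt{\alpha(a)\kappa}.\tag{1}$$

### Previous results

Ioffe and Levit [IL] proved that $(\psi_N)$ is precompact and that its limit points are weak KAM solutions of a Hamilton–Jacobi equation, here $|\psi'|=\vartheta$. With several wells there is a continuum of such solutions. They expected the limit to be unique for a large class of models and left open how it is selected. For spin ½ they treated a single well, a single mirror pair, and ties broken by the first quantum correction.

Klein and Rosenberger [KR] obtained complete expansions in nondegenerate wells of difference operators. Manai and Warzel [MW] determined the low-energy spectrum of mean-field spin systems up to $o(1)$. Such expansions decide between two wells only when their series differ. When the series agree, the outcome depends on corrections beyond all orders, to which ground states are very sensitive [JMS, HS, S].

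The continuum analogue is the vanishing-viscosity selection problem of Jauslin, Kreiss and Moser. There, convergence is known when the first correction singles out one well [JKM, A, AIPS]. Liu, Tran and Yu [LTY] recently gave counterexamples of class $C^k$ for every finite $k$.

To my knowledge, no earlier result excludes accidental agreement to all orders for polynomials of arbitrary degree.

### New results

**Theorem 1 (rigidity).** *If distinct nondegenerate wells $a,b$ satisfy $E^a(h)=E^b(h)$, then they form a mirror pair. There is an integer $K(D)\ge1$, depending only on $D$, such that it suffices to assume $E_j^a=E_j^b$ for $j\le K(D)$.*

Call a degenerate well *critical* in either of the following cases:

- $a\ne0$, $m=2$, and $-\alpha(a)\partial_z^2+\kappa z^4-a\,\alpha(a)^{-3}z$ has lowest eigenvalue exactly $0$ on $L^2(\mathbb R)$;
- $a=0$, $m=3$, and $-\partial_z^2+\kappa z^6-z^2/2$ has lowest eigenvalue exactly $0$, that is, $\kappa=1/36$.

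For each $a$, this singles out one value of $m$ and at most one value of $\kappa$.

**Theorem 2 (selection).** *Let $F$ be any real polynomial and $\lambda>0$. Exclude only the case where $V$ has both a critical well and a nondegenerate well. Then, uniformly on $[-1,1]$,*
$$\psi_N(x)\longrightarrow\psi_W(x):=\min_{a\in W}\Big|\int_a^x\vartheta\Big|,$$
*where $W$ is a single well or a mirror pair. If all wells are nondegenerate, $W$ is the set of wells that maximize $(E_1^a,\dots,E^a_{K(D)})$ lexicographically.*

**Corollary 3 (gap dichotomy).** *Suppose all wells are nondegenerate. There is $c>0$ such that, for large $N$, the spectral gap of $\mathcal H_N$ is at least $cN^{1-K(D)}$ if $W$ is a single well, and at most $e^{-cN}$ if $W$ is a mirror pair.*

**Proposition 4.** *There is $F\in C^\infty[-1,1]$ with exactly two wells, both nondegenerate, for which $\psi_N$ does not converge.*

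Theorem 2 extends to every spin when $F$ is a polynomial in the total magnetization (Section 5.3). The case excluded in Theorem 2 and the general multicomponent interactions of [IL] remain open.

**Remark.** The criterion in Corollary 4.1 of [IL] (arXiv version) minimizes $\alpha(a)\kappa$, and so omits the term $1/\alpha(a)$ in (1). This term matters. For $F=x^n$ with $n\ge3$, at the transition field, $E_1=0$ in the paramagnetic well and $E_1=n-1-\sqrt{(n-1)(n-2)}>0$ in the ferromagnetic one. Thus the ferromagnetic phase is selected.

**Method.** Modulo $p$, the transfer matrix over $p$ consecutive steps defines a hyperelliptic curve. Each well with energy series $E(h)$ forces a singular point on this curve. The presence of two singular points is an algebraic condition, so it persists to $h=\infty$. There the transverse field is a small perturbation, and we show that two singular points require the symmetry.

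The curve is the spectral curve of the $p$-curvature [PS], or arithmetic support [K]. Perturbative expansions of arithmetic supports appear in [KO]. We prove all the facts about the curve that we use.

## 2. The energy series

On the symmetric subspace, $\mathcal H_N=-(\lambda/h)J$, where
$$(Jv)(x)=f(x)v(x)+\sqrt{c(x+h)}\,v(x+h)+\sqrt{c(x)}\,v(x-h),\qquad c(x)=(1+x)(1+h-x).$$
For a set $I$, let $J_I$ be the principal submatrix on $I\cap\Lambda$. Fix small disjoint intervals $I_a$ of equal length centred at the wells. Let $E_N$ and $E_N^a$ be the top eigenvalues of $J$ and $J_{I_a}$.

**Lemma 5.** *Let $a$ be a nondegenerate well. There are a finitely generated ring $R\subset\mathbb R$, a series $E^a\in R[[h]]$ and a unit $r\in R[[x-a,h]]$ with*
$$r(x)+\frac{c(x)}{r(x-h)}=E^a(h)-f(x).\tag{2}$$
*The series $E^a(h)$ is the asymptotic expansion of $E^a_N$. Each $E^a_j$ is a universal polynomial in $a$, $\alpha(a)^{\pm1}$, $(\alpha(a)\kappa)^{\pm1/2}$ and the coefficients of $f$.*

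*Proof.* Let $R$ be generated by $1/2$ and the listed quantities, and put $y=x-a$. The polynomial $(E_0-f)^2-4\alpha^2=V(V+4\alpha)$ has an analytic square root
$$\sigma=-2\sqrt{\alpha(a)\kappa}\;y+\cdots\in R[[y]].$$
Set $r_0=(E_0-f+\sigma)/2$, so that $r_0(a)=\alpha(a)$, and seek $r=\sum r_jh^j$. At order $h^j$, equation (2) reads
$$(\sigma/r_0)\,r_j=E^a_j-G_j,$$
where $G_j\in R[[y]]$ is determined by $r_0,\dots,r_{j-1}$. Since $\sigma/r_0$ is $y$ times a unit, the choice $E^a_j=G_j(a)$ gives $r_j\in R[[y]]$. All the $r_j$ are analytic on one neighbourhood of $a$. Also $G_1=(1+x)/r_0+\alpha^2r_0'/r_0^2$, which gives (1).

Truncate both series after order $K$, and define $u>0$ by $u(x+h)/u(x)=r(x)/\sqrt{c(x+h)}$. Then $Ju=(E^a+O(h^{K+1}))u$ pointwise on $I_a$. The Perron–Frobenius bound gives $E_N^a\le E^a+O(h^{K+1})$. Since $r_0-\alpha$ has the sign of $a-x$, the vector $u$ is exponentially small at the ends of $I_a$ relative to its maximum. Its Rayleigh quotient therefore gives the reverse inequality. ∎

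The differences $E_j^a-E_j^b$ are polynomials in finitely many variables. By Hilbert's basis theorem, finitely many of them generate the ideal of all of them. So the second assertion of Theorem 1 follows from the first.

The first assertion is elementary for $D\le2$. If $f$ is even, then $f+2\alpha$ is a strictly concave function of $x^2$. Otherwise, say $f'(0)>0$. Then all wells lie in $(0,1)$, where $(f+2\alpha)'$ is concave, starts positive, and has only one zero.

## 3. Reduction modulo primes

Throughout Sections 3 and 4 we assume, for a contradiction, that $D\ge3$ and $E^a=E^b$ for distinct nondegenerate wells that are not a mirror pair.

Let $f_D$ be the leading coefficient of $f$. Put $\phi=f/f_D$, $\gamma=f_D^{-2}$ and $e(h)=E^a(h)/f_D$. In these two sections we write
$$q(x)=\phi(x)-t^D,\qquad c(x)=\gamma(1+x)(1+h-x).$$
After replacing $r$ by $-r/f_D$, equation (2) becomes
$$r(x)+c(x)/r(x-h)=q(x)\qquad\text{for } t^D=e(h).\tag{3}$$
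The letters $\omega,\nu$ denote $D$-th roots of unity.

### 3.1 Good reductions

Let $R\subset\mathbb C$ be a finitely generated ring stable under complex conjugation. A *reduction* of $R$ is a homomorphism $R\to k=\overline{\mathbb F}_p$ that carries complex conjugation to the Frobenius map $u\mapsto u^p$.

**Lemma 6.** *Every such ring has a reduction.*

*Proof.* We have $R\subset R_0[i]$ with $R_0\subset\mathbb R$ finitely generated. The finitely many defining relations of $R_0$ have a real solution. By Tarski's transfer principle they have a real algebraic solution, so $R_0$ maps to a real number field $L$. By Chebotarev's theorem, infinitely many primes of the Galois closure of $L(i)$ have complex conjugation as their Frobenius element. Reduce modulo one at which the generators are integral. ∎

A statement holds *for good reductions* if, for some $R$, it holds for all reductions of $R$. By enlarging $R$ and applying Lemma 6, we can satisfy any finite number of such statements simultaneously.

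In particular, by adjoining inverses we can make $p$ as large as we like and keep finitely many given nonzero numbers nonzero. Real numbers reduce into $\mathbb F_p$. Finitely many given nonreal numbers $u$ can be kept outside $\mathbb F_p$ by inverting $u-\bar u$. We always take $p>4D$. The $D$-th roots of unity then remain distinct and satisfy $\omega^p=\omega^{-1}$.

### 3.2 Wells give multiple roots

In characteristic $p$, put $q_j=q(x+jh)$, $c_j=c(x+jh)$ and
$$M=\begin{pmatrix}q_{p-1}&-c_{p-1}\\1&0\end{pmatrix}\cdots\begin{pmatrix}q_0&-c_0\\1&0\end{pmatrix},\qquad \Delta=\operatorname{tr}M,\quad C=\det M,\quad P=\Delta^2-4C.$$
Explicitly, $\Delta$ is a sum over matchings of the cycle $\mathbb Z/p$. A matched edge $\{j-1,j\}$ has weight $-c_j$, and an unmatched site $j$ has weight $q_j$.

Both $\Delta$ and $C$ are invariant under $x\mapsto x+h$. They are therefore polynomials over $k[t,h]$ in
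$$X=x^p-h^{p-1}x=\prod_j(x+jh).$$
In this variable $\Delta$ is monic of degree $D$, and $C=\gamma^p\big((1-h^{p-1})^2-X^2\big)$. If $\phi$ is even, then reflecting the cycle shows that $P$ is even in $X$, because $c(h-x)=c(x)$.

A *node* will mean a multiple root of $P$. Let $t_*$ be a $D$-th root of the reduction of $e(h)$.

**Lemma 7.** *For good reductions, the following holds at $t=t_*$.*

> **(N)** $P$ has two distinct nodes $\xi,\xi'$, with $\xi'\ne-\xi$ if $\phi$ is even.

*Proof.* By (3), the vector $(r(x-h),1)^T$ is an eigenvector of $M$. Its eigenvalue $\mu=\prod_jr(x+jh)$ is a unit of $k[[x-a,h]]$. Thus $P=(\mu-C/\mu)^2$ is a square in this ring.

At $h=0$ we have $P=(q^2-4c)^p$. As a polynomial in $X$, this has a root of multiplicity exactly two at $a^p$. Hensel's lemma gives a corresponding monic quadratic factor $Q\in k[[h]][X]$ of $P$. Then $Q(x^p-h^{p-1}x)$ is the Weierstrass polynomial of $P$ in $k[[x-a,h]]$. By uniqueness in Weierstrass preparation, it is the square of a polynomial.

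Every polynomial $x^p-h^{p-1}x-X_0$ is separable in $x$. Hence the two roots of $Q$ coincide. This gives a node congruent to $a^p$ modulo $h$. The well $b$ gives another, congruent to $b^p$, and (N) follows. ∎

### 3.3 Passing to $h=\infty$

Let $\Omega$ be the completion of an algebraic closure of $k((1/h))$. Its absolute value satisfies $|h|>1$, and its residue field is $k\subset\Omega$. In $\Omega$, the symbol $O(\delta)$ denotes a quantity of absolute value at most $\delta$, and $o(1)$ denotes one of absolute value less than $1$.

Put $\wp(z)=z^p-z$. This map is additive, has kernel $\mathbb F_p$, and sends each residue disc $\{|z-z_0|<1\}$, $z_0\in k$, isometrically onto a residue disc.

**Lemma 8.** *The element $t_*$ is integral over $k[h]$. Let $G_*(t,h)$ be its minimal polynomial. Every root $t\in\Omega$ of $G_*$ satisfies (N) and $|t|\le|h|$. Counting multiplicity, at most $2D^2$ roots have a given residue of $t/h$.*

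*Proof.* Let $G(t,h)=\operatorname{disc}_XP$, so that $G(t_*,h)=0$. There is a universal polynomial identity
$$\operatorname{disc}(\Delta^2-4uC)\equiv(16u)^D\operatorname{disc}(\Delta)^2\operatorname{Res}(\Delta,C)\pmod{u^{D+1}}.$$
It follows over $\mathbb C$ by splitting each simple root $X_i$ of $\Delta$ into $X_i\pm2\sqrt{uC(X_i)}/\Delta'(X_i)+\cdots$.

Give $t,h$ weight $1$ and $X$ weight $p$. Then $\Delta$ and $C$ have weights $pD$ and $2p$. By homogeneity of the discriminant, the coefficient of $u^j$ has degree at most $p\,[2D(2D-1)-j(2D-2)]$ in $(t,h)$.

The top homogeneous parts of $\Delta$ and $C$, evaluated at $h=1$, are $\prod_\omega(X-\wp(\omega t))$ and $-\gamma^pX^2$. Hence $G$ has degree $2D^2p$. Its top part at $h=1$ is a nonzero multiple of
$$\prod_\omega\wp(\omega t)^2\prod_{\omega\ne\nu}\wp\big((\omega-\nu)t\big)^2,$$
which is a product of $2D^2$ separable polynomials of degree $p$. This proves integrality and both bounds. Property (N) is preserved by conjugation over $k(h)$. ∎

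Fix a root $t\in\Omega$ of $G_*$, and let $z_0\in k$ be the residue of $t/h$. Put
$$\epsilon=|h|^{2-2D},\qquad\theta=\epsilon^{p/(2D)}<\epsilon^2 .$$
When we use the variables $z=x/h$ and $Z=X/h^p=\wp(z)$, we divide $q$ by $h^D$ and $c$ by $h^{2D}$. Then $q$ reduces to $z^D-z_0^D$, and
$$c=\gamma h^{2-2D}(z+1/h)(1+1/h-z),$$
$$\Delta=\prod_{i=1}^D(Z-Z_i),\qquad C=\gamma^ph^{(2-2D)p}(\Sigma^2-Z^2),\qquad\Sigma=\wp(1/h).$$
The residues of the $Z_i$ are the $\wp(\omega z_0)$, and $|\Sigma|=1/|h|>\epsilon^2$. We call $Z_1,\dots,Z_D,\Sigma,-\Sigma$ the *marked points* and count them with multiplicity.

**Lemma 9.** *Every node is within $\theta$ of some $Z_i$. A closed disc of radius $\theta$ containing $n\ge1$ distinct nodes contains at least $n+1$ marked points.*

*Proof.* A node $\xi$ satisfies $|\xi|\le1$ and $|\Delta(\xi)|^2=|C(\xi)|\le\epsilon^p$. This proves the first claim.

Since $C$ has simple roots, $\xi$ is not marked. It is a zero of
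$$L=2\frac{\Delta'}\Delta-\frac{C'}C=\sum_i\frac2{Z-Z_i}-\frac1{Z-\Sigma}-\frac1{Z+\Sigma}.$$
Suppose the disc contains $n'$ marked points. At most one of them is $\pm\Sigma$, so their coefficients in $L$ sum to $2n'$ or $2n'-3$. This sum is nonzero in $k$. Rescale the disc to the unit disc and clear these $n'$ denominators. After normalization, the resulting series reduces to a polynomial of degree $n'-1$. It therefore has $n'-1$ zeros in the disc. ∎

### 3.4 Local form of $\Delta$

Fix a residue disc in the variable $z$. Call a site $j\in\mathbb Z/p$ *resonant* if $q_j$ has a zero in the disc. Otherwise $|q_j|=1$ throughout the disc.

If $z_0\ne0$, there are at most two resonant sites, and each corresponding $q_j$ has one simple zero. Indeed, three resonant sites would give distinct roots of unity with $(\omega_1-\omega_2)/(\omega_1-\omega_3)\in\mathbb F_p$. But Frobenius multiplies this ratio by $\omega_3/\omega_2\neq1$.

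For a resonant site $j$, define
$$A_j=q_j-\cfrac{c_{j+1}}{q_{j+1}-\cfrac{c_{j+2}}{q_{j+2}-\cdots}}-\cfrac{c_j}{q_{j-1}-\cfrac{c_{j-1}}{q_{j-2}-\cdots}}.\tag{4}$$
Each continued fraction stops just before the next resonant site. It is zero if that site is adjacent to $j$.

**Lemma 10.** *If $0$ is the only resonant site, then $\Delta$ is a unit times $A_0$. If the resonant sites are $0$ and $l$, with $0<l<p$, then*
$$\Delta=K_1K_2\,(A_0A_l-\rho_1-\rho_2),\qquad C=(K_1K_2)^2\rho_1\rho_2,\tag{5}$$
*where $K_1,K_2$ are units, $\rho_1=c_1\cdots c_l/K_1^2$, and $\rho_2=c_{l+1}\cdots c_p/K_2^2$.*

*Proof.* Form the cyclic tridiagonal matrix with diagonal entries $q_j$ and with entries $1$ and $c_j$ on the edge $\{j-1,j\}$. Multiply its two corner entries by $w$ and $w^{-1}$. Then $\Delta$ is the coefficient of $w^0$ in its determinant.

Take the Schur complement onto the resonant sites. The determinants $K_i$ of the eliminated arcs are units. Up to terms in $w^{\pm1}$, the diagonal entries of the complement are the $A_j$. With two resonant sites, the product of the off-diagonal entries has constant term $\rho_1+\rho_2$. ∎

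All these functions are power series on the disc with coefficients of absolute value at most $1$. Bounds on the disc therefore also hold for derivatives, and Weierstrass preparation applies.

## 4. Proof of Theorem 1

### 4.1 A computation in characteristic zero

Let $x_\omega=\omega t+\cdots\in\mathbb C((1/t))$ be the roots of $q$. By Hensel's lemma their coefficients lie in a finitely generated ring. The first correction to these roots in (4) gives
$$\tilde x_\omega=x_\omega+\frac1{\phi'(x_\omega)}\Big[\frac{c(x_\omega)}{q(x_\omega-h)}+\frac{c(x_\omega+h)}{q(x_\omega+h)}\Big].$$
Partial fractions in $h$ yield
$$\tilde x_\omega=x_\omega+\sum_{\nu\ne\omega}(T_{\omega\nu}-T_{\nu\omega}),\qquad T_{\omega\nu}=\frac{\gamma(1+x_\omega)(1-x_\nu)}{\phi'(x_\omega)\phi'(x_\nu)(x_\omega-x_\nu-h)}.\tag{6}$$
Put $h=\eta t$ and expand in $1/t$. The coefficients are rational functions of $\eta$, with poles only at the points $\omega-\nu$.

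Add two indices $\oplus$ and $\ominus=-\oplus$, with $\tilde x_\oplus=1$ and $\tilde x_\ominus=-1$. Set $[\omega]=\omega$ and $[\oplus]=[\ominus]=0$. For each pair of distinct indices $\pi=\{i,j\}\ne\{\oplus,\ominus\}$, let
$$\ell_\pi=\frac{\tilde x_i-\tilde x_j}{[i]-[j]}=t+\cdots.$$

**Lemma 11.** *Suppose $\pi'\ne\pi$, and also $\pi'\ne-\pi$ if $\phi$ is even. Then $\ell_\pi-\ell_{\pi'}$ has a nonzero coefficient at some $t^j$ with $j\ge4-3D$.*

*Proof.* Suppose not. Write $\ell_\pi-\ell_{\pi'}=\sum w_\omega\tilde x_\omega+w_0$ with constant coefficients. By (6), its $\eta$-dependent part is $\sum_{\omega\ne\nu}(w_\omega-w_\nu)T_{\omega\nu}$, and
$$T_{\omega\nu}=-\frac{\gamma\,\omega^2\nu^2}{D^2(\omega-\nu-\eta)}\,t^{3-2D}+\cdots.$$
The only ordered pairs on the unit circle with difference $\omega-\nu$ are $(\omega,\nu)$ and $(-\nu,-\omega)$. The poles at order $t^{3-2D}$ must cancel. For odd $D$, this forces $w_\omega$ to be constant. For even $D$, taking $\nu=-\omega$ forces $w_{-\omega}=w_\omega$.

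*Suppose $\phi$ is even.* Then $T_{-\nu,-\omega}=T_{\omega\nu}$ and $\tilde x_{-\omega}=-\tilde x_\omega$. Hence $\sum w_\omega\tilde x_\omega=0$ and $w_0=0$. So $\ell_\pi$ and $\ell_{\pi'}$ agree as affine forms in variables subject only to the relations $\tilde x_{-\omega}=-\tilde x_\omega$. These forms are of three types:
$$\frac{\tilde x_\omega-\tilde x_\nu}{\omega-\nu}\ \ (\nu\ne\pm\omega),\qquad \frac{\tilde x_\omega}\omega,\qquad\frac{\tilde x_\omega\mp1}\omega.$$
Each determines its pair up to sign, a contradiction.

*Suppose $D$ is even but $\phi$ is not.* Let $\beta x^n$ be the highest odd term of $\phi$. Compare $\phi$ with its even part. To leading order, the odd terms change $x_\omega$ by
$$-\frac\beta D(\omega t)^{n+1-D}.\tag{7}$$
They therefore multiply $T_{\omega\nu}$ by $1+\frac\beta DB_{\omega\nu}t^{n-D}+\cdots$, where
$$B_{\omega\nu}=(D-2-n)(\omega^n+\nu^n)+\frac{\omega^{n+1}-\nu^{n+1}}{\omega-\nu-\eta}.$$
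We have $B_{-\nu,-\omega}=-B_{\omega\nu}$. Since $D-2-n$ is odd, $B_{\omega\nu}$ vanishes identically only if $(\omega/\nu)^n=-1$ and $(\omega/\nu)^{n+1}=1$, which means $\nu=-\omega$.

For $\nu\ne\pm\omega$, the coefficient of $t^{3-3D+n}$ in $T_{\omega\nu}-T_{-\nu,-\omega}$ thus has a pole at $\eta=\omega-\nu$. No other term can cancel it, so $w_\omega=w_\nu$.

*Thus $w_\omega$ is constant whenever $\phi$ is not even.* If the constant is zero, the pairs are $\{\omega,\oplus\}$ and $\{\omega,\ominus\}$. Then $\ell_\pi-\ell_{\pi'}=\pm2/\omega$, a contradiction.

If the constant is nonzero, the two pairs contain all $D\ge3$ roots of unity. They also contain $\oplus$ or $\ominus$, since otherwise $\sum w_\omega=0$. So $D=3$, the pairs are disjoint, and one of them is a pair $\{\omega,\nu\}$. Then $w_\omega=-w_\nu$, again a contradiction. ∎

### 4.2 The series $e(h)$ is algebraic over $\mathbb C(h)$

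We first show that, for good reductions, the residues $z_0$ belonging to roots of $G_*$ lie in a set of size bounded independently of the reduction. This set consists of:

- $z_0=0$;
- the solutions of $(\omega-\nu)z_0\in\{\pm1,\pm2,\pm3\}$;
- those $z_0$ for which $1/z_0$ is a zero of the leading coefficient of one of the differences in Lemma 11.

Suppose $z_0$ is outside this set. Resonant sites are then at distance at least $4$ from one another. So each $A_j$ has its zero at $\tilde x_\omega/h-j+O(\epsilon^2)$ for the appropriate $\omega$. In (5) we have $\rho_1,\rho_2=O(\epsilon^4)$, and these terms move the two zeros of $A_0A_l$ by $O(\epsilon^2)$. Up to $O(\epsilon^2)$, the marked points are therefore the points $Y_i=\wp(\tilde x_i/h)$, including $i=\oplus,\ominus$.

Let $B,B'$ be the closed discs of radius $\epsilon^2$ about the nodes $\xi,\xi'$. If $\phi$ is even and $B'=-B$, replace $\xi'$ by the node $-\xi'\neq\xi$. By Lemma 9 each disc contains two of the $Y_i$, and it contains three if $B=B'$. In either case we obtain pairs $\pi,\pi'$ as in Lemma 11, each satisfying $|Y_i-Y_j|\le\epsilon^2$.

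This inequality says that $(\tilde x_i-\tilde x_j)/h\in\mathbb F_p+O(\epsilon^2)$. So $\ell_\pi/h$ is within $\epsilon^2$ of an element of $k$. That element must be its residue $z_0$. The same holds for $\pi'$, and hence
$$|\ell_\pi-\ell_{\pi'}|\le|h|\epsilon^2=|t|^{5-4D}.$$
But Lemma 11 and the choice of $z_0$ give $|\ell_\pi-\ell_{\pi'}|\ge|t|^{4-3D}$. This contradiction proves the claim.

By Lemma 8, the degree of $G_*$ in $t$ is now bounded independently of the reduction. So is its total degree, because all its roots satisfy $|t|\le|h|$. The product $\prod_\omega G_*(\omega t,h)$ is a polynomial in $t^D$ and $h$. Thus, for a fixed $n_0$, the series $e(h)^ih^j$ with $0\le i,j\le n_0$ become linearly dependent under every good reduction.

If they were independent over $\mathbb C$, their coefficient matrix would have a nonzero maximal minor. This minor would remain nonzero under good reductions. Hence $G_0(e(h),h)=0$ for some nonzero complex polynomial $G_0$.

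By Puiseux's theorem, the roots of $G_0(t^D,h)$ are finitely many Laurent series in a root $\tau$ of $1/h$. By Eisenstein's theorem, the coefficients of an algebraic Laurent series lie in a finitely generated ring. So, for good reductions, **every root $t$ of $G_*$ is the reduction of one of finitely many fixed complex series.**

### 4.3 No root of $G_*$ has $|t|=|h|$

Otherwise $t/h=z_0+\cdots$ is one of these fixed series, with $z_0\in\mathbb C^\times$. We use the same letters for numbers and their reductions. We may assume that each $\omega z_0$ and each $(\nu-\omega)z_0$ reduces into $\mathbb F_p$ exactly when it is real.

**(a) No node has residue $\wp(\omega z_0)$ with $\omega z_0$ nonreal.**

Suppose there is such a node. Its residue disc does not contain $\pm\Sigma$. By Lemma 9 it contains two of the $Z_i$. So $d=(\nu-\omega)z_0$ is real for some $\nu\ne\omega$.

Work on the disc $z=\omega z_0+y$, $|y|<1$. The resonant sites are $0$ and $l\equiv d$. After exchanging $\omega$ and $\nu$ if necessary, we have $0<l<p/2$.

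Here $|c_j|=\epsilon$ for every $j$. So $|\rho_1|=\epsilon^l$ and $|\rho_2|=\epsilon^{p-l}$. Put $\Psi=A_0A_l-\rho_1-\rho_2$. By (5), the node is a multiple zero $y$ of $\Psi^2-4\rho_1\rho_2$. Therefore
$$|\Psi(y)|=\epsilon^{p/2},\qquad|\Psi'(y)|\le\epsilon^{p/2}.\tag{8}$$

We compare this with characteristic zero. Define $\hat A,\hat B\in\mathbb C[[y,\tau]]$ by (4) at $z=\omega z_0+y$ and $z=\nu z_0+y$, with sites in $\mathbb Z$. A continued fraction that meets no resonant site is infinite and converges $\tau$-adically.

Truncate $\hat A,\hat B$ at the depths used in $A_0,A_l$. The truncations have coefficients in the localization of $R$ at the kernel of the reduction, and they reduce to $A_0,A_l$. Taking simple zeros and nondegenerate critical values commutes with this reduction.

*Case $d\notin\mathbb Z$.* For good reductions, $l$ exceeds any prescribed bound. Let $y_0,y_l$ be the zeros of $A_0,A_l$. By (8),
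$$|(y-y_0)(y-y_l)|=\epsilon^l,\qquad|2y-y_0-y_l|\le\epsilon^l.$$
It follows that $|y_0-y_l|=\epsilon^{l/2}$.

Let $\delta\in\mathbb C[[\tau]]$ be the difference of the zeros of $\hat A$ and $\hat B$. It does not depend on $p$. Truncation changes it only by a multiple of $h^{(2-2D)l}$. If $\delta=0$, then $|y_0-y_l|\le\epsilon^l$. If $\delta\ne0$, then $|y_0-y_l|=|\tau|^{\operatorname{ord}\delta}>\epsilon^{l/2}$ for good reductions. Both are contradictions.

*Case $d\in\mathbb Z$.* Now $l=d$ is fixed. Modulo $\tau$, the function $\Psi$ is $y^2$ times a unit, so it has a unique critical point. By (8), its critical value has absolute value $\epsilon^{p/2}$.

Let $\delta\in\mathbb C[[\tau]]$ be the critical value of $\hat A\hat B-\rho_1$, with $\rho_1$ computed in characteristic zero. Truncation and the term $\rho_2$ contribute only multiples of $h^{(2-2D)(p-l)}$. So the critical value of $\Psi$ is $O(\epsilon^{p-l})$ if $\delta=0$, and otherwise has absolute value $|\tau|^{\operatorname{ord}\delta}$. For large $p$, both are contradictions.

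**(b) The nodes $\xi,\xi'$ cannot both lie in $|Z|<1$.**

Suppose they do. This disc contains $\pm\Sigma$, which are more than $\theta$ apart. It also contains those $Z_i$ for which $\omega z_0$ is real, and there are at most two of them. By Lemma 9 there are exactly two, say $Z_1,Z_2$, and each is within $\theta$ of $\Sigma$ or $-\Sigma$. Thus $D$ is even, and
$$Z_1+Z_2=2s\Sigma+O(\theta),\qquad s\in\{0,1,-1\}.\tag{9}$$
Multiplying $t$ by a root of unity, we may assume that $z_0$ is real.

The polynomial $P$ has exactly four roots in $|Z|<1$, namely $\xi,\xi,\xi',\xi'$. If $\phi$ were even, this would force $\xi'=-\xi$, contrary to (N). So $\phi$ is not even.

The matching expansion gives
$$\Delta=\prod_jq_j\cdot\Big(1-\sum_j\frac{c_j}{q_jq_{j-1}}\Big)+O(\epsilon^2).$$
Apply Weierstrass division on the disc $|z-z_0|<1$. Up to $O(\epsilon^2)$, the sum of the zeros of $\Delta$ equals the sum of the zeros of $\prod q_j$ plus the sum of the residues of $\sum c_j/(q_jq_{j-1})$. Returning to the variable $x$, equation (9) becomes
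$$x_1+x_{-1}+\Gamma=2s+O(|t|^{5-4D}),\qquad \Gamma=\sum\operatorname{Res}\frac{c(x)\,dx}{q(x)q(x-h)}.\tag{10}$$
The sum is over the set $\{x_{\pm1},\,x_{\pm1}+h\}$, and $|\Gamma|\le|h|\epsilon=|t|^{3-2D}$. At first (10) holds only modulo $h\mathbb F_p$. The multiple of $h$ vanishes because both sides are $O(1)$.

If $\phi(s+u)$ had an odd term in $u$, then (7) would give $|x_1+x_{-1}-2s|\ge|t|^{2-D}$, contradicting (10). So $\phi(s+u)$ is even in $u$. Hence
$$s=\pm1,\qquad x_1+x_{-1}=2s,\qquad\Gamma=O(|t|^{5-4D}).$$

To compute $\Gamma$, put $x=s+h/2+hv$. The denominator in (10) is even in $v$, and the set of poles is symmetric. So only the odd part $-2\gamma shv$ of $c$ contributes. With $Q_\pm=(v\pm\frac12)^D-z_0^D$, we obtain
$$\Gamma=-2\gamma s\,h^{2-2D}\big(\Gamma_0+o(1)\big),\qquad\Gamma_0=\sum_{v\in\{\pm z_0\pm1/2\}}\operatorname{Res}\frac{v\,dv}{Q_+Q_-}.$$

The polynomial $\chi=(Q_+-Q_-)/v$ is even of degree $D-2\ge2$, and all its even-degree coefficients are positive. From $v/(Q_+Q_-)=\chi^{-1}(Q_-^{-1}-Q_+^{-1})$ we get
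$$\Gamma_0=\frac2{Dz_0^{D-1}}\Big(\frac1{\chi(z_0+\frac12)}-\frac1{\chi(z_0-\frac12)}\Big).$$
This is nonzero, because $z_0$ is real and nonzero and $\chi$ increases strictly with $|v|$. For good reductions, therefore, $|\Gamma|=|t|^{2-2D}>|t|^{5-4D}$, a contradiction.

By Lemma 9, (a) and (b) together contradict (N).

### 4.4 The remaining roots

All roots of $G_*$ now satisfy $|t|<|h|$. On the disc $|z|<1$, only site $0$ is resonant. The marked points are the images under $x\mapsto\wp(x/h)$ of $\pm1$ and of the $D$ zeros of $A:=h^DA_0$. We work in the variable $x$, where the discs of Lemma 9 have radius $|h|\theta<\epsilon$.

Suppose $|t|>1$. On $|x|\le|t|$, formula (4) gives $A=q+O(|t||h|^{1-D})$. The zeros of $A$ are then $\omega t(1+o(1))$. They are at distance greater than $1$ from each other and from $\pm1$. By Lemma 9 there is no node, contrary to (N).

So all roots of $G_*$ satisfy $|t|\le1$. Its coefficients are then polynomials in $h$ of absolute value at most $1$, hence constants. Thus $t\in k$ and $q\in k[x]$. On $|x|\le1$, formula (4) gives
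$$A=q(x)-h^{1-D}\omega_D(x)+O(|h|^{-D}),\qquad \omega_D(x):=\begin{cases}2\gamma,&D\text{ even},\\-2\gamma x,&D\text{ odd}.\end{cases}$$

Let $x_*\in k$ be a root of $q$ of multiplicity $n$, with $\omega_D(x_*)\ne0$. The $n$ nearby zeros of $A$ are at distance $|h|^{(1-D)/n}>\epsilon$ from $x_*$ and from each other. They are at least that far from $\pm1$. By Lemma 9 they produce no node.

Therefore $D$ is odd, and both nodes come from a root $x_*=0$ of multiplicity $n\ge2$. Write $q=ux^n+\cdots$ with $u\neq0$, and choose $\varsigma$ with $\varsigma^{n-1}=h^{1-D}$. On $|v|\le1$,
$$A(\varsigma v)-A(0)=\varsigma^n\big(uv^n+2\gamma v+o(1)\big).$$
The polynomial $uv^n+2\gamma v$ has $n-1$ simple critical points, with distinct critical values $2\gamma(1-1/n)v$. So the $n-1$ critical points of $A$ in $|x|<1$ are simple. Their critical values are at mutual distance $|\varsigma|^n\ge\epsilon$.

On the other hand, a disc containing exactly $j$ zeros of $A$, with $1\le j<p$, contains $j-1$ zeros of $A'$. By Lemma 9, the two nodes therefore yield two critical points at which $|A|\le|h|\theta<\epsilon$. This contradiction proves Theorem 1. ∎

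## 5. Consequences

We return to the notation of Sections 1 and 2.

### 5.1 Degenerate wells

At a well $a$, write $1/\alpha(x)-1/\alpha(a)=\beta(x-a)^n+\cdots$. Thus $(n,\beta)=(1,a\,\alpha(a)^{-3})$ if $a\ne0$, and $(n,\beta)=(2,\frac12)$ if $a=0$. Define a scale $g$ and a number $\mu_a$ as follows.

- If $m\le n+1$, put $g=h^{1/(m+1)}$. Let $\mu_a$ be the lowest eigenvalue of $L_a=-\alpha(a)\partial_z^2+\kappa z^{2m}-\beta z^n\mathbf 1_{m=n+1}$.
- If $m>n+1$, put $g=h^{1/(2m-n)}$ and $\mu_a=\min_z(\kappa z^{2m}-\beta z^n)<0$.

Then $\mu_a=0$ exactly at critical wells. At every degenerate well, $h^2\ll g^{2m}\ll h$.

**Lemma 12.** *We have*
$$E_N^a=E_0+h/\alpha(a)-(\mu_a+o(1))\,g^{2m}.$$
*Let $v$ be the normalized top eigenvector of $J_{I_a}$. If $m=1$, the gap below $E_N^a$ is at least a constant times $h$, and the law of $(x-a)/g$ under $v^2$ converges to a Gaussian. If $m\ge2$ and $a>0$, every moment of this law has a strictly positive limit.*

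*Proof.* The quadratic form of $E_0+h/\alpha(a)-J_{I_a}$ is
$$\sum_x\sqrt{c(x)}\,\big(u(x)-u(x-h)\big)^2+\sum_x\Big(V(x)-\frac h{\alpha(x)}+\frac h{\alpha(a)}+O(h^2)\Big)u(x)^2 .$$
Put $x=a+gz$ and divide by $g^{2m}$. The mesh $h/g$ tends to zero. The coefficient of the squared difference quotient is $(h/g^{m+1})^2\sqrt{c(x)}$. The potential converges locally uniformly to $\kappa z^{2m}-\beta z^n\mathbf 1_{m\ge n+1}$, and it is at least $\kappa z^{2m}/4-C$.

If $m\le n+1$, the linear interpolations of unit vectors of bounded energy are bounded in $H^1$ and precompact in $L^2$. By min–max, the low eigenvalues and the ground state converge to those of $L_a$. If $m>n+1$, the kinetic coefficient tends to zero. Then the lowest eigenvalue tends to $\mu_a$, and $v^2$ concentrates on the minimizers of the potential.

To control moments, use the identity
$$\langle\chi v,(E_N^a-J)\chi v\rangle=\sum_x\sqrt{c(x)}\,\big(\chi(x)-\chi(x-h)\big)^2v(x)v(x-h)$$
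with $\chi=e^{|z|}$. Since $(h/g)^2\le g^{2m}$, it gives $\sum(\kappa z^{2m}/4-C')\chi^2v^2\le0$. So $\|\chi v\|$ is bounded, and all moments are uniformly integrable.

Now let $a>0$, so that $n=1$ and $\beta>0$. For $m\ge3$, the limit law is a point mass at a positive number. For $m=2$ it is $\varphi^2dz$, where $\varphi>0$ is the ground state of $L_a$. The function $\varphi(z)-\varphi(-z)$ vanishes at $0$ and satisfies
$$(L_a-\mu_a)\big[\varphi(z)-\varphi(-z)\big]=2\beta z\,\varphi(-z)>0\qquad(z>0).$$
The Dirichlet spectrum of $L_a$ on the half-line lies strictly above $\mu_a$. The maximum principle gives $\varphi(z)>\varphi(-z)$ for $z>0$. Hence the odd moments are positive too. ∎

**Proposition 13.** *Under the hypothesis of Theorem 2, let $a,b$ be distinct wells that are not a mirror pair. After possibly exchanging them, there is $K$ with $E_N^a-E_N^b\ge h^K$ for all large $N$.*

*Proof.* If both wells are nondegenerate, apply Theorem 1 and Lemma 5.

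If exactly one is degenerate, it is not critical. By Lemma 12 its energy contains a nonzero term of order strictly between $h$ and $h^2$. The energy of the other well has no such term.

If both are degenerate, the terms $h/\alpha(a)$ and $h/\alpha(b)$ differ unless $b=-a$. So let $b=-a$ with $a>0$ and $f$ not even, and put $\check f(x)=f(-x)$. Then $E_N^{-a}(f)=E_N^a(\check f)$. Write $\check f-f=w(x-a)^j+\cdots$ with $w\ne0$. By exchanging $f$ and $\check f$, we may assume $w>0$. The variational principle and Lemma 12 give
$$E_N^a(\check f)-E_N^a(f)\ge\langle v,(\check f-f)v\rangle\ge c\,g^j$$
for some $c>0$. ∎

### 5.2 From energies to profiles

**Proposition 14.** *Let $f$ be smooth, with finitely many wells. Let $W$ be a single well or a mirror pair. Suppose $E_N^a-E_N^b\ge e^{-o(N)}$ for all $a\in W$ and all wells $b\notin W$. Then $\psi_N\to\psi_W$ uniformly.*

*Proof.* The quadratic form of $J$ shows that $E_N$ and all the $E_N^b$ tend to $E_0$.

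*Compactness* (as in [IL]). The eigenvalue equation and positivity give
$$|\psi_N(x)-\psi_N(x-h)|\le N^{-1}\log\big(C/\sqrt{c(x)}\big).$$
So $(\psi_N)$ is precompact. Every limit point $\psi$ is locally Lipschitz in $(-1,1)$ and has minimum $0$. Evaluating the eigenvalue equation at extrema of $\psi_N$ minus a test function shows that $\psi$ is a viscosity solution of $f+2\alpha\cosh(2\psi')=E_0$. Hence $|\psi'|=\vartheta$ almost everywhere. It remains to determine the sign of $\psi'$.

*Decay away from the wells.* Let $u$ be a normalized eigenvector of any $J_I$ with eigenvalue $E_0+o(1)$. At any fixed positive distance from the wells, the eigenvalue equation gives $|u(x)|\le(1-c)\max_\pm|u(x\pm h)|$. By iteration,
$$u\text{ is exponentially small outside any fixed neighbourhood of the wells.}\tag{11}$$

*Monotonicity.* Let $I$ be the complement of a fixed neighbourhood of $W$. If the top eigenvalue of $J_I$ tends to $E_0$ along a subsequence, (11) lets us cut its eigenvector into the intervals $I_b$, $b\notin W$, with exponentially small error. That eigenvalue is then at most $\max_{b\notin W}E_N^b+e^{-cN}$. Since $E_N\ge E_N^a$ for $a\in W$, in all cases
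$$E_N-J_I\ge e^{-o(N)}.$$

The same bound holds on every lattice interval $I'\subset I$. Solving the eigenvalue equation on $I'$ gives
$$\max_{I'}v_N\le e^{o(N)}\max_{\partial I'}v_N,$$
where $\partial I'$ consists of the one or two points of $\Lambda$ adjacent to $I'$.

Taking intervals that end at $\pm1$ shows that $\psi$ is nondecreasing to the right of $W$ and nonincreasing to its left. If $W=\{\pm a\}$ with $a>0$, then $v_N$ is even, and symmetric intervals show that $\psi$ is nonincreasing on $[0,a]$. Together with $|\psi'|=\vartheta$ and $\min\psi=0$, this gives $\psi=\psi_W$. ∎

### 5.3 The remaining proofs

**Proof of Theorem 2.** Mirror wells have equal local energies. By Proposition 13, one well or mirror pair $W$ exceeds all the others by a power of $h$. Apply Proposition 14. For nondegenerate wells, Theorem 1 and Lemma 5 identify $W$. ∎

**Proof of Corollary 3.** By (11) and min–max, the top two eigenvalues of $J$ and of $\bigoplus_bJ_{I_b}$ differ by $O(e^{-cN})$. This settles the case of a mirror pair. If $W$ is a single well, Theorem 1 and Lemmas 5 and 12 show that $J$ has gap at least $ch^{K(D)}$.

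It remains to consider the sectors of total spin $N/2-j$ with $j\ge1$. There $c(x)$ is replaced by
$$(1+h/2-jh)^2-(x-h/2)^2\le(1-h/2)^2c(x).$$
By Perron–Frobenius, the top eigenvalue in such a sector is at most $(1-h/2)E_N+(h/2)\max f$. This is at most $E_N-ch$, because $E_0>\max f$. Multiplying by $\lambda/h$ gives the result. ∎

**Proof of Proposition 4.** Take $f_0=2x^2$, with potential $V_0$ and wells $\pm a=\pm\sqrt3/2$. Let $\mathcal F$ be the set of $w\in C^\infty[-1,1]$ that vanish to infinite order at $\pm a$ and satisfy $|w|\le V_0/2$. This is a complete metric space. For $w\in\mathcal F$, the function $f=f_0+w$ has the same two nondegenerate wells. Also $\int_{-a}^a\vartheta\ge2\delta$ for a constant $\delta>0$ independent of $w$.

Consider those $w\in\mathcal F$ that vanish near $-a$ and equal $\varepsilon e^{-1/|x-a|}$ near $a$, for some $\varepsilon>0$. They are dense: shrink a given $w$ slightly, cut it off near $\pm a$, and add a small flat bump. For such a $w$, choose the intervals $I_{\pm a}$ inside these neighbourhoods. The variational principle and the Gaussian limit in Lemma 12 give
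$$E_N^a-E_N^{-a}\ge c\,e^{-1/\sqrt h}.$$
By Proposition 14, $\psi_N(-a)-\psi_N(a)>\delta$ for large $N$.

By reflection, for every $n$ and each sign, the open set
$$\{w\in\mathcal F:\ \pm(\psi_N(-a)-\psi_N(a))>\delta\text{ for some }N>n\}$$
is dense. By Baire's theorem some $w$ lies in all these sets. For this $w$, the sequence $\psi_N$ does not converge. ∎

**Higher spin.** Consider $-NF(N^{-1}\sum S_i^z)-\lambda\sum S_i^x$ for spin $s$. Represent each spin by $2s$ symmetrized spins ½. The ground state is that of the spin-½ model with $N'=2sN$ spins, interaction $F(sx)/(2s)$ and field $\lambda/2$.

Let $m_j$ be the fraction of sites with $S^z=j-s$, and put $(1+x)/2=\sum_j jm_j/(2s)$. The squared ground-state amplitude at $(m_j)$ is
$$v_{N'}(x)^2\;\frac{N!}{\prod_j(Nm_j)!}\;\prod_j\binom{2s}{j}^{Nm_j}\binom{N'}{N'(1+x)/2}^{-1}.$$
Under the hypothesis of Theorem 2 for the spin-½ model, Stirling's formula now gives uniform convergence of the logarithmic profile on the whole simplex.

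## References

[A] N. Anantharaman, On the zero-temperature or vanishing viscosity limit for certain Markov processes arising from Lagrangian dynamics, *J. Eur. Math. Soc.* 6 (2004), 207–276.

[AIPS] N. Anantharaman, R. Iturriaga, P. Padilla, H. Sánchez-Morgado, Physical solutions of the Hamilton–Jacobi equation, *Discrete Contin. Dyn. Syst. Ser. B* 5 (2005), 513–528.

[HS] B. Helffer, J. Sjöstrand, Multiple wells in the semi-classical limit I, *Comm. Partial Differential Equations* 9 (1984).

[IL] D. Ioffe, A. Levit, Ground states for mean field models with a transverse component, arXiv:1210.2766.

[JKM] H. R. Jauslin, H. O. Kreiss, J. Moser, On the forced Burgers equation with periodic boundary conditions, *Proc. Sympos. Pure Math.* 65 (1999).

[JMS] G. Jona-Lasinio, F. Martinelli, E. Scoppola, New approach to the semiclassical limit of quantum mechanics I, *Comm. Math. Phys.* 80 (1981).

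[K] M. Kontsevich, Holonomic D-modules and positive characteristic, *Japan. J. Math.* 4 (2009).

[KO] M. Kontsevich, A. Odesskii, Explicit formulas for arithmetic support of differential and difference operators, arXiv:2505.12480.

[KR] M. Klein, E. Rosenberger, Asymptotic eigenfunctions for a class of difference operators, *Asymptot. Anal.* 73 (2011), 1–36.

[LTY] Z. Liu, H. V. Tran, Y. Yu, Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems, arXiv:2605.10478.

[MW] C. Manai, S. Warzel, The spectral gap and low-energy spectrum in mean-field quantum spin systems, arXiv:2302.00465.

[PS] M. van der Put, M. F. Singer, *Galois Theory of Difference Equations*, Lecture Notes in Math. 1666, Springer, 1997.

[S] B. Simon, Semiclassical analysis of low lying eigenvalues IV. The flea on the elephant, *J. Funct. Anal.* 63 (1985).
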